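\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sum}{\operatorname{Sum}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\lane}{\mathsf{lane}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\zero}{\mathsf{zero}}

\title{The Query Complexity of Tolerant Testing of\\ Forbidden Patterns in Multi-Dimensional Arrays}
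\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many properties of images and other multi-dimensional data are local: they hold when no pattern from a finite family $\cF$ appears as a consecutive subarray. Every such property of $d$-dimensional arrays of side $n$, $d\ge2$, is testable with $O(n^{d-1})$ queries. For almost every single large pattern, a constant number of queries suffices even for \emph{tolerant} testing, where arrays close to the property must be accepted.

We show that tolerant testing of local properties can be as hard as reading the input. For every $d\ge 2$ there is a fixed finite family $\cF$ of \emph{binary} patterns for which approximating the distance to $\cF$-freeness, within any constant factor or within a small additive constant, requires $\Omega(n^d)$ queries. More precisely, we determine the worst-case cost of tolerance. For constant pattern size and small constant $\epsilon_2$, distinguishing $\epsilon_1$-close arrays from $\epsilon_2$-far ones takes
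\[
\Theta\big(n^{d-1}+\epsilon_1^{1/(d-1)}\,n^d\big)
\]
queries, throughout the range $0\le\epsilon_1<\epsilon_2$. The upper bound is non-adaptive and holds for every family over every alphabet. The lower bound holds for the one family $\cF$, against adaptive testers with two-sided error.

The main tool is a \emph{sharing lemma}: a recursive secret sharing scheme of unbounded depth in which very few bits pass between a node and its parent, while privacy and distance both remain linear.

These results settle the worst case of the problem, posed by Ben-Eliezer, Korman and Reichman, of extending their tolerant testers from one forbidden pattern to a family.
\end{abstract}

\section{Introduction}

An array is \emph{$\cF$-free} if it contains no pattern from the family $\cF$ as a consecutive subarray. Properties of this form are called \emph{local}. They include proper colorings of the grid, valid tilings, histories of cellular automata, and the absence of approximate copies of a template in an image. A basic quantity attached to an array is its \emph{deletion number}, the least number of entries that must be changed to make it $\cF$-free. This paper asks how much of an array must be read to estimate that number.

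In the language of property testing, this is a question about \emph{tolerant testers} \cite{PRR}. An $(\epsilon_1,\epsilon_2)$-tolerant tester accepts arrays that can be repaired by changing an $\epsilon_1$-fraction of the entries, and rejects arrays that need at least an $\epsilon_2$-fraction of changes. Standard testing is the case $\epsilon_1=0$. Tolerance matters for images in particular, since a noisy image will seldom satisfy a local property exactly.

Ben-Eliezer, Korman and Reichman \cite{BKR} studied a single forbidden pattern. For all large enough patterns, with a few exceptions, they gave a tolerant tester that makes $O(1/\epsilon_2)$ queries, where the ratio $\epsilon_2/\epsilon_1$ depends only on the dimension. They proposed the case of a family of patterns as the next problem. Ben-Eliezer \cite{B19} then showed that for $d\ge2$ every local property of $n\times\dots\times n$ arrays has a standard tester with $O(n^{d-1})$ queries. Thus locality alone makes standard testing sublinear. The reason is that the inside of a block interacts with the rest of the array only through the boundary of the block.

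One may hope that the same reason gives a sublinear tolerant tester, at least for a fixed family over a fixed alphabet, where a block of side $\rho$ can pass only $O(\rho^{d-1})$ bits to its surroundings. We show that it does not. There is a fixed family of binary patterns for which every constant ratio $\epsilon_2/\epsilon_1$ forces the tester to read a constant fraction of the array. We also find the exact trade-off between tolerance and queries. In two dimensions it is simple to state: tolerating $t$ wrong pixels costs $\Theta(n+t)$ queries in the worst case.

The lower bound hides a secret in the array. The forbidden patterns force thin wires to recover the secret and check that it is zero. In the hard instances the wires are erased, which changes the distance very little. The difficulty is that only a few wires can leave each block, so the secret must be recovered in stages, from small blocks to large ones, and the number of stages grows with $n$. If secret sharing schemes are composed in the usual way, each stage loses a constant factor in privacy or in distance.

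Our \emph{sharing lemma} avoids this loss. Each block holds a list of secrets with evenly spaced thresholds. Reading a $p$-fraction of the block reveals about the first $p$-fraction of the list, and nothing more. This property passes from blocks to their parent with only an additive rounding error, and the errors can be made summable. A second ingredient, the \emph{embedding lemma}, shows that one finite family of patterns can enforce all of the wiring, for every $n$, although patterns have no access to their position in the array.

\section{Related Work}

In one dimension, a fixed family over a fixed alphabet defines a regular language, so the number of queries needed for standard testing does not depend on $n$ \cite{AKNS}. For $d\ge2$ and patterns of side $k$, the tester of \cite{B19} makes $O(k\epsilon^{-1/d}n^{d-1})$ queries. The same paper proves a matching lower bound for non-adaptive one-sided testers over alphabets of size $n^{O(d)}$. It also proves an $\Omega(n^{(d-1)/2})$ bound for non-adaptive two-sided testers over exponentially large alphabets. In both constructions the patterns depend on $n$, and each entry stores its own coordinates. Our tester adapts the multi-scale repair argument of \cite{B19} to noisy inputs.

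Fischer and Fortnow \cite{FF} separated tolerant from standard testing by attaching a proof to a hard property and then erasing the proof. Our erased wires play the same role. The work closest to the sharing lemma is that of Ben-Eliezer, Fischer, Levi and Rothblum \cite{BFLR}. They iterate Shamir's scheme \cite{Shamir} a constant number $\ell$ of times, and obtain a property of $N$-bit strings that is testable with constantly many queries but needs $N/\operatorname{polylog}^{(\ell)}N$ queries to test tolerantly. That property is not given by forbidden patterns, and the constants depend on $\ell$. We need an unbounded number of iterations with a bounded total loss. Each single step of our scheme is the standard ramp version of Shamir's scheme \cite{BM}.

Hierarchical computation inside tilings is a classical technique \cite{Robinson,DRS}. We need a finite version in which any array with different wiring is far in Hamming distance. For this we use random Toeplitz matrices, as they are used for message authentication \cite{Krawczyk}. We also use the communication complexity method of Blais, Brody and Matulef \cite{BBM}, and a coupling argument for adaptive algorithms from \cite{MPR,LM}.

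\section{Notation and definitions}

We write $[n]=\{0,\dots,n-1\}$. An \emph{$(n,d)$-array} over a finite alphabet is a function on $[n]^d$. The dimension $d\ge2$ is fixed, and constants in asymptotic notation depend only on $d$ unless stated otherwise. The axes are numbered $1,\dots,d$, with unit vectors $e_1,\dots,e_d$. Sums of bits are taken in $\F_2$, and we identify bit strings with sets when speaking of intersections.

Let $\cF$ be a family of $(k,d)$-arrays, called \emph{patterns}. An array is \emph{$\cF$-free} if none of its consecutive $k\times\dots\times k$ subarrays, or \emph{windows}, belongs to $\cF$. We always assume that some $\cF$-free $(n,d)$-array exists. The \emph{distance} $\delta_\cF(A)$ is the least fraction of entries in which $A$ differs from an $\cF$-free array. The array is \emph{$\epsilon$-close} if $\delta_\cF(A)\le\epsilon$ and \emph{$\epsilon$-far} if $\delta_\cF(A)\ge\epsilon$. An \emph{$(\epsilon_1,\epsilon_2)$-tolerant tester} is a randomized algorithm that queries entries of $A$, accepts $\epsilon_1$-close arrays with probability at least $2/3$, and rejects $\epsilon_2$-far arrays with probability at least $2/3$.

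The \emph{advantage} of an algorithm on two input distributions is the absolute difference of its acceptance probabilities.

\section{Main Results}

Our main result is the following lower bound. The family $\cF$ depends on neither $n$ nor the proximity parameters.

\begin{theorem}[Lower bound]\label{thm:lower}
For every $d\ge2$ there are a finite family $\cF$ of binary $d$-dimensional patterns and constants $\epsilon_0,c>0$ with the following property. For all large enough $n$ and all $0\le\epsilon_1<\epsilon_2\le\epsilon_0$, every $(\epsilon_1,\epsilon_2)$-tolerant tester for $\cF$-freeness of $(n,d)$-arrays makes at least
\[
c\,\big(n^{d-1}+\epsilon_1^{1/(d-1)}n^d\big)
\]
queries, even if it is adaptive and has two-sided error.
\end{theorem}

Taking $\epsilon_2=\epsilon_0$ and $\epsilon_1=\epsilon_0/K$ gives the consequence stated in the abstract.

\begin{corollary}[The deletion number cannot be approximated]
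For this family and every $K>1$, distinguishing $\delta_\cF(A)\le\epsilon_0/K$ from $\delta_\cF(A)\ge\epsilon_0$ requires $\Omega(K^{-1/(d-1)}n^d)$ queries. In particular, estimating $\delta_\cF(A)$ within an additive error of $\epsilon_0/3$ requires $\Omega(n^d)$ queries.
\end{corollary}

For constant $k$ and $\epsilon_2$, no family is harder, whatever the alphabet.

\begin{theorem}[Tolerant tester for all local properties]\label{thm:upper}
Let $d\ge2$, $2\le k\le n$ and $0\le\epsilon_1<\epsilon_2\le1$. For every family $\cF$ of $(k,d)$-arrays over any finite alphabet, $\cF$-freeness has a non-adaptive $(\epsilon_1,\epsilon_2)$-tolerant tester making
\[
O\big(k\,\epsilon_2^{-1/d}\,n^{d-1}+k\,(k\epsilon_1/\epsilon_2)^{1/(d-1)}\,n^d\big)
\]
queries.
\end{theorem}

Table~\ref{tab} compares these bounds with the earlier ones. The sharing lemma is proved in Section~\ref{sec:sharing}. The embedding lemma is stated in Section~\ref{sec:embed}, and the two are combined in Section~\ref{sec:lower}. The remaining proofs for these sections are in the appendices. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}.

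\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
patterns & tolerance & queries & source\\
\hline\hline
one large pattern (few exceptions) & a constant ratio & $O(1)$ & \cite{BKR}\\
any family & $\epsilon_1=0$ & $O(n^{d-1})$ & \cite{B19}\\
a family with alphabet size $n^{O(d)}$ & $\epsilon_1=0$ & $\Omega(n^{d-1})$, non-adaptive one-sided & \cite{B19}\\
\hline
any family & any $\epsilon_1$ & $O(n^{d-1}+\epsilon_1^{1/(d-1)}n^d)$ & Theorem~\ref{thm:upper}\\
a fixed binary family & any $\epsilon_1$ & $\Omega(n^{d-1}+\epsilon_1^{1/(d-1)}n^d)$ & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{\textbf{Summary of bounds} for $d\ge2$, constant $k$ and small constant $\epsilon_2$.}\label{tab}
\end{table}

\section{Sharing Lemma}\label{sec:sharing}

We first describe the codes whose checks will fit in an array. The nodes of the tree below will later become nested cubes.

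\begin{definition}[Tree code]\label{def:tree}
Let $J\ge0$ and let $M_1,\dots,M_J$ be powers of two. Consider the rooted tree with leaves at level $0$ and root at level $J$, in which a node of level $j\ge1$ has $M_j^d$ children, indexed by $[M_j]^d$. Let $N$ be the number of leaves.

Each node of level $j$ holds bits indexed by a set $T_j$, where $|T_0|=1$. For $j\ge1$, each bit of a node is an $\F_2$-linear function of the bits of its children, and all nodes of a level use the same functions. Some elements of $T_0,\dots,T_J$ are designated as \emph{checks}. The \emph{tree code} $\cC\subseteq\F_2^N$ consists of the assignments to the leaves under which all check bits of all nodes vanish.

The code is \emph{narrow} if $2^j\le M_j\le2^{100dj}$ and $|T_j|\le2^{100dj}$ for all $1\le j\le J$.
\end{definition}

In a narrow code, a node of level $j$ has $2^{\Omega(j^2)}$ leaves below it but passes only $2^{O(j)}$ bits to its parent. Such a code can nevertheless be maximally hard to test.

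\begin{lemma}[Sharing Lemma]\label{lem:sharing}
Let $\delta=\frac38\cdot2^{-11d}$. For every integer $L\ge23$ there are a narrow tree code $\cC$ with $M_1\cdots M_J=2^L$, and distributions $\mu_0,\mu_1$ on $\F_2^N$, such that:
\begin{enumerate}
\item $\mu_0$ is supported on $\cC$.
\item Every word in the support of $\mu_1$ differs from every word of $\cC$ in at least $\delta N$ coordinates.
\item $\mu_0$ and $\mu_1$ have the same marginal on every set of at most $\delta N$ coordinates.
\end{enumerate}
\end{lemma}

\begin{remark*}
Suppose that each node held one secret, shared among its children with threshold $p$. The privacy of the composed scheme would be $p^J$ and its distance about $(1-p)^J$, and these cannot both stay bounded away from zero. The construction uses all thresholds at once.
\end{remark*}

\begin{proof}[Proof of Lemma~\ref{lem:sharing}]
\textbf{Parameters.} Let $J\ge2$ be maximal with $\sum_{j=1}^J(j+10)\le L$. Put $M_j=2^{j+10}$ for $j<J$, and choose $M_J$ so that $M_1\cdots M_J=2^L$. Then $2^{J+10}\le M_J\le2^{2J+20}$. Let $m_1=1$, and for $j\ge2$ let
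\[
m_j=2^{j+2},\qquad f_j=16dj,\qquad P_j=M_j^d\,m_{j-1},\qquad D_j=P_j/m_j .
\]
For $j\ge1$ let $w_j=m_{j+1}f_{j+1}$. These numbers are integers, and they satisfy
\begin{equation}\label{eq:par}
w_1\le M_1^d,\qquad P_j\le2^{f_j},\qquad w_j\le D_jf_j\qquad(2\le j\le J).
\end{equation}
Indeed, $w_1=512d\le2^{11d}$ and $\log_2P_j\le d(2j+20)+j+1\le f_j$. For the last inequality use $D_j\ge M_j^d/16\ge2m_{j+1}$ and $f_{j+1}\le2f_j$. Put $\eta_j=\sum_{i=2}^j1/m_i$, so that $\eta_1=0$ and $\eta_j<1/8$.

\medskip\noindent\textbf{The code.} Each node of level $j\ge1$ has a \emph{label} $z=(z[1],\dots,z[m_j])$ consisting of $m_j$ \emph{symbols} from $\F_2^{w_j}$. The single symbol of a level-$1$ node lists the bits of its first $w_1$ children.

Let $v$ have level $j\ge2$. The labels of its children contain $P_j$ symbols in total. By \eqref{eq:par} we can associate them with distinct points of the field $\mathbb K_j$ of order $2^{f_j}$. Since $w_{j-1}=m_jf_j$, each of these symbols can be read as an $m_j$-tuple of elements of $\mathbb K_j$. For $1\le i\le m_j$, let $p_i$ be the polynomial of degree less than $P_j$ whose value at each of the points is the $i$-th component of the corresponding symbol. Write field elements in a fixed basis over $\F_2$. The bits of $v$ are:
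\begin{itemize}
\item the \emph{degree checks}, which are the coefficients of $p_i$ in degrees at least $iD_j$, for all $i$;
\item the label, where $z[i]$ consists of the first $w_j$ bits of the list of coefficients of $p_i$ in degrees $(i-1)D_j,\dots,iD_j-1$.
\end{itemize}
These are linear functions of the children's bits. The checks of $\cC$ are all degree checks and the bits of the root's label. A node of level $j\ge2$ has at most $2m_jP_jf_j$ bits, so the code is narrow.

\medskip\noindent\textbf{The distributions.} Given a label for the root, we generate labels from the top down. At a node of level $j\ge2$ with label $z$, choose $p_1,\dots,p_{m_j}$ independently, with $\deg p_i<iD_j$. The coefficients in degrees $(i-1)D_j,\dots,iD_j-1$ are given by $z[i]$ padded with zeros, and all lower coefficients are uniformly random. The values of these polynomials give the labels of the children. A level-$1$ node writes its symbol on its first $w_1$ leaves and zeros on the rest. All degree checks of the resulting word vanish, and its labels are the generated ones.

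Let $\mu_0$ be the distribution obtained from the zero root label. Let $\mu_1$ be obtained from a fixed root label whose only nonzero symbol is $z[m_J/2+1]$. Item 1 is immediate. For a set $S$ of level-$1$ nodes and a node $v$ of level at least $1$, let $\rho(v)$ be the fraction of the level-$1$ nodes in the subtree of $v$ that belong to $S$.

\begin{claim}\label{clm:rec}
Take two words whose degree checks vanish and whose labels agree on $S$. For a node $v$ of level $j\ge1$, let $a(v)$ be the number of symbols in the longest common prefix of its two labels. Then $a(v)/m_j\ge\rho(v)-\eta_j$.
\end{claim}
\begin{proof}
This is clear for $j=1$. For $j\ge2$, let $E$ be the sum of $a(u)$ over the children $u$ of $v$. For each $i$, the two versions of $p_i$ agree at $E$ points or more, so they are equal if $iD_j\le E$. Hence $a(v)\ge E/D_j-1$, that is, $a(v)/m_j\ge E/P_j-1/m_j$. Finally, $E/P_j$ is the average of $a(u)/m_{j-1}$ over the children, which is at least $\rho(v)-\eta_{j-1}$ by induction.
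\end{proof}

\begin{claim}\label{clm:priv}
For every node $v$ of level $j\ge1$ there is an integer $0\le e(v)\le m_j$ with $e(v)/m_j\le\rho(v)+\eta_j$ and the following property. If the process is started at $v$ with label $z$, then the joint distribution of the labels of the nodes of $S$ in the subtree of $v$ depends only on $z[1],\dots,z[e(v)]$.
\end{claim}
\begin{proof}
For $j=1$ take $e(v)=\rho(v)$. For $j\ge2$, let $E$ be the sum of $e(u)$ over the children, and put $e(v)=\lceil E/D_j\rceil$. Then $e(v)\le m_j$, and $e(v)/m_j\le E/P_j+1/m_j\le\rho(v)+\eta_j$.

Given the labels of the children, their subtrees are generated independently. By induction, the distribution in question is therefore determined by the joint distribution of $E$ specific symbols of the children. These are the values of $p_1,\dots,p_{m_j}$ at $E$ fixed points. The polynomials are independent, and the distribution of $p_i$ depends only on $z[i]$. If $i>e(v)$, then the lowest $(i-1)D_j\ge E$ coefficients of $p_i$ are uniform. Its values at $E$ points are then uniform, whatever $z[i]$ is.
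\end{proof}

For item 2, compare a word in the support of $\mu_1$ with a word of $\cC$, and let $S$ be the set of level-$1$ nodes at which their labels agree. At the root, $a=m_J/2$, so Claim~\ref{clm:rec} gives $\rho\le5/8$. Thus the words differ below at least $3/8$ of the $2^{-11d}N$ nodes of level $1$, and so in at least $\delta N$ leaves.

For item 3, let $S$ be the set of parents of at most $\delta N$ leaves. At the root, $\rho\le3/8$, so Claim~\ref{clm:priv} gives $e\le m_J/2$. The two root labels agree in their first $m_J/2$ symbols, so the marginals coincide.
\end{proof}

\section{Embedding Tree Codes in Arrays}\label{sec:embed}

We represent each leaf $u$ of a tree code by a cube of side $r$. The cube stores two strings $X^u,Y^u$ of length $\Theta(r^{d-1})$, each under an error-correcting code that fills the cube. The bit of the leaf is their inner product. When the strings have at most one common element, the computation of this bit leaves a trace of only $O(r)$ nonzero entries. The higher levels of the tree are computed by wires running along lines, and narrowness makes their total length $O(r)$ per leaf as well. The array given to the tester has the traces and the wires erased.

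\begin{lemma}[Embedding Lemma]\label{lem:embed}
There are a finite family $\cF$ of binary patterns and positive constants $c_1,C_1,K_0,r_0$, all depending only on $d$, such that the following holds. Let $\cC$ be a narrow tree code with $N$ leaves and let $r\ge r_0$ be a power of two. Put $R=rM_1\cdots M_J$ and $\ell=(r/4)^{d-1}$, and suppose that $K_0R\le n<2K_0R$.

Then to every list $(X,Y)=(X^u,Y^u)_u$ of pairs of strings in $\F_2^\ell$, one pair per leaf, we can assign a binary $(n,d)$-array $A(X,Y)$ with the properties below. Here $\beta\in\F_2^N$ is given by $\beta_u=\langle X^u,Y^u\rangle$.
\begin{enumerate}
\item Each entry of $A(X,Y)$ is a constant, a function of a single $X^u$, or a function of a single $Y^u$.
\item If $\beta\in\cC$ and $|X^u\cap Y^u|\le1$ for all $u$, then $A(X,Y)$ is $C_1r^{-(d-1)}$-close to $\cF$-freeness. If all pairs are disjoint, then it is $\cF$-free.
\item If $\beta$ differs from every word of $\cC$ in at least $\alpha N$ coordinates, then $A(X,Y)$ is $c_1\alpha$-far from $\cF$-freeness.
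\end{enumerate}
\end{lemma}

The family $\cF$ does not know the code. Instead, the array contains a description of the wiring, in a bounded number of \emph{advice} layers that are constant on parallel hyperplanes. Two facts make this work. First, arbitrary advice of this kind can be made rigid, so that changing it requires changing a constant fraction of the array. Second, the coordinates of the wires can be chosen so that the sum $x_1+\dots+x_d$ identifies the wires meeting at $x$. The full proof is in Appendix~\ref{app:embed}.

\section{A Lower Bound for Tolerant Testing}\label{sec:lower}

By item 1 of Lemma~\ref{lem:embed}, a query to the array amounts to one bit of communication about one pair $(X^u,Y^u)$. We use the lower bound for \emph{unique disjointness} \cite{KS,Razborov}: if two players hold $X,Y\in\F_2^\ell$, then any public-coin protocol that distinguishes $|X\cap Y|=0$ from $|X\cap Y|=1$ with error at most $1/3$ uses $\Omega(\ell)$ bits.

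We need two further statements, both proved in Appendix~\ref{app:lower}. A \emph{probe} to a pair $(X,Y)$ asks for the value of a Boolean function of $X$ alone or of $Y$ alone.

\begin{lemma}\label{lem:pair}
For every $\eta>0$ there is $c_\eta>0$ such that for all large enough $\ell$ there are distributions $\nu_0,\nu_1$ on $\F_2^\ell\times\F_2^\ell$ with the following properties. Every pair in the support of $\nu_b$ has $|X\cap Y|=b$, and every adaptive algorithm making at most $c_\eta\ell$ probes has advantage at most $\eta$ on $\nu_0,\nu_1$.
\end{lemma}

\begin{lemma}[Composition]\label{lem:comp}
Let $q_0\ge1$ be an integer, and suppose that every algorithm making $q_0$ probes has advantage at most $\eta<1$ on $\nu_0,\nu_1$. Let $\mu_0,\mu_1$ have the same marginal on every set of at most $\delta N$ coordinates. Define $\mathcal D_b$ by drawing $\beta$ from $\mu_b$, and then drawing each $(X^u,Y^u)$ independently from $\nu_{\beta_u}$. Then every adaptive algorithm making at most $\delta Nq_0/2$ probes in total, each to a single pair, has advantage at most $2\eta/\delta$ on $\mathcal D_0,\mathcal D_1$.
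\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\cF$ from Lemma~\ref{lem:embed} and $\delta$ from Lemma~\ref{lem:sharing}, and put $\epsilon_0=c_1\delta$. Let $R$ be the power of two with $K_0R\le n<2K_0R$. Consider a tester making $q$ queries. It suffices to prove each of the two terms of the bound separately.

For the first term, use the tree code with $J=0$ whose only bit is a check, and take $r=R$. The array $A(X,Y)$ is $\cF$-free if the single pair is disjoint, and it is $c_1$-far if the pair has one common element. The tester thus gives a protocol with $q$ bits for unique disjointness on $(R/4)^{d-1}$ elements. Hence $q=\Omega(n^{d-1})$.

For the second term, assume that $\epsilon_1>0$ and put $\eta=\delta/10$. Let $r_1\ge r_0$ be a constant such that for $r\ge r_1$, Lemma~\ref{lem:pair} applies to $\ell=(r/4)^{d-1}$ and $q_0=\lfloor c_\eta\ell\rfloor\ge1$. Let $r\ge r_1$ be the smallest power of two with $C_1r^{-(d-1)}\le\epsilon_1$. Then $r=O(\epsilon_1^{-1/(d-1)})$. If $R/r<2^{23}$, the second term is $O(n^{d-1})$ and we are done.

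Otherwise apply Lemma~\ref{lem:sharing} with $2^L=R/r$, so that $N=(R/r)^d$. Draw $(X,Y)$ from $\mathcal D_b$. The word of inner products is then the word $\beta$ drawn from $\mu_b$. By Lemma~\ref{lem:embed}, the array $A(X,Y)$ is always $\epsilon_1$-close when $b=0$, and always $\epsilon_0$-far when $b=1$. So the tester has advantage at least $1/3$, which exceeds $2\eta/\delta=1/5$. Lemma~\ref{lem:comp} gives
\[
q>\delta Nq_0/2=\Omega\big((R/r)^d\,r^{d-1}\big)=\Omega(n^d/r)=\Omega\big(\epsilon_1^{1/(d-1)}n^d\big).\qedhere
\]
\end{proof}

\section{Testers for Local Properties}\label{sec:upper}

The tester reads a randomly shifted grid of spacing $r$, and checks a few of its cells at all finer scales. The spacing is the largest for which the noise misses most of what is read in a typical cell.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let
\[
r^*=\min\Big\{\epsilon_2^{1/d}n,\ \big(\epsilon_2/(800dk\epsilon_1)\big)^{1/(d-1)}\Big\},
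\]
omitting the second term if $\epsilon_1=0$. We show that $O(kn^d/r^*)$ queries suffice. If $r^*<2$, read the whole array. Otherwise let $r\ge2$ be the largest power of two not exceeding $r^*$.

Choose $s\in[r]^d$ uniformly at random. For $\rho=1,2,4,\dots,r$, the \emph{blocks} of side $\rho$ are the intersections of $[n]^d$ with the cubes $s+\rho z+[\rho]^d$, $z\in\Z^d$. Blocks of side $r$ are \emph{top} blocks. The \emph{frame} of a block consists of its entries whose position in $[\rho]^d$ has a coordinate less than $k-1$ or greater than $\rho-k$. A block of side $1$ equals its frame. For a block $B$ of side $\rho\ge2$, let $S(B)$ be the union of the frames of its sub-blocks of side $\rho/2$. This set contains the frame of $B$ and has at most $4dk\rho^{d-1}$ entries. Call $B$ \emph{bad} if no $\cF$-free $(n,d)$-array agrees with $A$ on $S(B)$.

Let $a$ be the minimum, over $\cF$-free arrays $A'$, of the fraction of entries lying in top blocks on whose frame $A'$ and $A$ are not identical. Let $b$ be the fraction of entries lying in at least one bad block.

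\begin{claim}\label{clm:repair}
$\delta_\cF(A)\le a+b$.
\end{claim}
\begin{proof}
Start with an array $A'$ attaining $a$, and process the blocks of side at least $2$ in decreasing order of side. Suppose that $B$ is not bad and that the current $A'$ agrees with $A$ on the frame of $B$. Take an $\cF$-free array $A''$ agreeing with $A$ on $S(B)$, and replace $A'$ by $A''$ inside $B$. A window that meets $B$ outside its frame is contained in $B$. So every window of the new array is a window of the old one or of $A''$, and the new array is $\cF$-free. It now agrees with $A$ on the frames of the sub-blocks of $B$. At the end, $A'$ agrees with $A$ at every entry counted in neither $a$ nor $b$.
\end{proof}

The tester reads the frames of all top blocks and computes $a$. It also samples $O(1/\epsilon_2)$ uniformly random entries. For each of them it reads $S(B)$ for all blocks $B$ containing the entry, and learns whether one of these is bad. It accepts if $a\le\epsilon_2/4$ and at most an $\epsilon_2/4$-fraction of the samples lie in bad blocks. The queries are non-adaptive. Their number is $O(kn^d/r+kr^{d-1}/\epsilon_2)$, which is $O(kn^d/r)$ because $r^d\le\epsilon_2n^d$.

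If $A$ is $\epsilon_2$-far, then by Claim~\ref{clm:repair} either $a\ge\epsilon_2/2$ or $b\ge\epsilon_2/2$. By the Chernoff bound the tester rejects with probability at least $0.9$.

Suppose that $A$ differs from an $\cF$-free array on a set $E$ of at most $\epsilon_1n^d$ entries. Let $U$ be the union of the blocks $B$ of side at least $2$ for which $S(B)$ meets $E$. Then $a,b\le|U|/n^d$. A fixed entry lies in $S(B)$, for its block $B$ of side $\rho$, with probability at most $4dk/\rho$. Therefore
\[
\mathbb E|U|\le|E|\sum_\rho\frac{4dk}{\rho}\,\rho^d\le8dk\,r^{d-1}\epsilon_1n^d\le\frac{\epsilon_2n^d}{100}.
\]
With probability at least $0.9$ we have $a,b\le\epsilon_2/10$, and in that case the tester accepts with probability at least $0.9$.
\end{proof}

\section{Discussion and Open Questions}

Locality guarantees sublinear standard testers, but in dimension two and higher it does not guarantee sublinear distance approximation, even for a fixed binary family. A constant-query approximation such as that of \cite{BKR} must therefore use more than locality. It would be useful to find broad conditions on a family that suffice.

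Our family is very large and our constant $\epsilon_0$ is very small. How few patterns can give a linear lower bound, and does a familiar tiling or coloring property have one? Our two bounds match for constant $k$ and $\epsilon_2$, and we have not determined the joint dependence on these parameters. Finally, the tester of Theorem~\ref{thm:upper} searches over all $\cF$-free arrays, so it is efficient only in its number of queries.

\appendix

\section{Embedding Tree Codes in Arrays: Proofs}\label{app:embed}

We prove Lemma~\ref{lem:embed}. Until the last step we work over an alphabet $\F_2^p$ with $p=O(1)$, and view an array as a stack of $p$ binary \emph{layers}. A \emph{rule} is a condition on one entry, or on two entries at $\ell_\infty$-distance one, that depends only on their contents and their relative position. An array is \emph{valid} if it obeys all rules. A list of rules is thus equivalent to a family of forbidden $2\times\dots\times2$ patterns. The layers and the rules will depend only on $d$.

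Put $R_j=rM_1\cdots M_j$, so that $R_0=r$ and $R_J=R$, and put $M_{J+1}=1$. A \emph{level-$j$ interval} is a set $aR_j+[R_j]$ with $a\in\Z$, and its \emph{index} is $a\bmod M_{j+1}$. A \emph{level-$j$ cube} is a product of $d$ such intervals, and its index is the vector of their indices. We identify the nodes of the tree with the cubes inside the \emph{root cube} $[R]^d$. Our arrays will be defined on all of $\Z^d$, and we will compare them with valid arrays on the box
\[
\Lambda=[-h,h]^d,\qquad h=4dR.
\]

\subsection{Rigid advice}

A \emph{form} is a function $\varphi(x)=\sum_{i\in I}x_i$, where $I$ is a nonempty set of axes. Rules can force a layer to be a function of $\varphi$: require equal bits at $x$ and $x+y$ whenever $y\in\{-1,0,1\}^d$ and $\varphi(y)=0$. The level sets of $\varphi$ in a box are connected under these steps.

\begin{lemma}\label{lem:advice}
For every finite list of forms $\varphi_1,\dots,\varphi_t$ there are $\gamma>0$ and a finite system of layers and rules, including layers $a_1,\dots,a_t$, such that the following holds whenever $h$ is a large enough multiple of $4$. For all sequences $\sigma_1,\dots,\sigma_t:\Z\to\F_2$ there is a valid array on $\Z^d$ with $a_i=\sigma_i\circ\varphi_i$. Moreover, every valid array on $\Lambda$ that differs from it in at most $\gamma h^d$ entries satisfies $a_i(x)=\sigma_i(\varphi_i(x))$ whenever $|\varphi_i(x)|\le h/2$.
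\end{lemma}

\begin{proof}
We use separate layers for each form, so it is enough to treat one form and one sequence $\sigma$.

First let $\varphi(x)=x_1$; the other coordinates are symmetric. Use three layers. One is a function $\sigma(x_1)$, one is a function $\tau(x_1+x_2)$, and the third, $S$, obeys the rule
\[
S(x+e_1)=S(x)+\sigma(x_1)\,\tau(x_1+x_2).
\]
Choose $\tau$ uniformly at random, and let $S$ be the solution that vanishes on $x_1=0$.

Let $(\sigma',\tau',S')$ be valid on $\Lambda$ and differ from $(\sigma,\tau,S)$ in at most $\gamma h^d$ entries. The sequence $\Delta=\sigma+\sigma'$ has weight at most $\gamma h$ on $[-h,h]$. The sequence $\Delta'=\tau+\tau'$ has weight at most $2\gamma h$ on $[-3h/2,3h/2]$, since each value of $x_1+x_2$ in this range is taken by at least $h^{d-1}/2$ entries. By averaging, we can fix $a^-\in[-h,-h/2)$, $a^+\in(h/2,h]$ and $x_3,\dots,x_d$ so that $S$ and $S'$ agree at both $(a^-,b,x_3,\dots,x_d)$ and $(a^+,b,x_3,\dots,x_d)$ for all but $2\gamma h$ of the $h$ integers $b\in[-h/2,h/2)$. Summing the rule between these two entries shows that the vector with coordinates
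\begin{equation}\label{eq:vec}
\sum_{a=a^-}^{a^+-1}\Big(\Delta(a)\,\tau(a+b)+\big(\sigma(a)+\Delta(a)\big)\Delta'(a+b)\Big),\qquad b\in[-h/2,h/2),
\end{equation}
has weight at most $2\gamma h$.

Now fix $a^-,a^+,\Delta,\Delta'$ in advance, with $\Delta$ not identically zero on $[a^-,a^+)$. Let $a^*$ be the last point of its support there. Coordinate $b$ of \eqref{eq:vec} contains the term $\tau(a^*+b)$, which occurs in no earlier coordinate. So the vector is uniformly distributed, and its weight is at most $h/4$ with probability at most $e^{-h/8}$. If $\gamma\le1/8$ is a small enough constant and $h$ is large, the number of choices of $a^-,a^+$ and of $\Delta,\Delta'$ with the above weights is less than $e^{h/8}$. Hence some $\tau$ excludes all of them. For this $\tau$, the sequence $\Delta$ must vanish on $[a^-,a^+)\supseteq[-h/2,h/2]$.

For a general form $\varphi(x)=\sum_{i\in I}x_i$, fix $i_0\in I$. By the first case we have rigid layers holding $\sigma(x_{i_0})$ and, for each $i\in I\setminus\{i_0\}$, the indicator of $x_i=0$. Add a layer $a$ that is a function of $\varphi$. Require $a$ to equal the layer holding $\sigma$ wherever all the indicators equal $1$. The choice $a=\sigma\circ\varphi$ is valid. In a nearby valid array, the rule at the entry $se_{i_0}$ forces the value $\sigma(s)$ on the level set $\varphi=s$, for every $|s|\le h/2$.
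\end{proof}

\subsection{Lanes}

For $0\le j\le J$, the \emph{ordinary names} of level $j$ are the elements of $\cN_j=[M_{j+1}]^d\times T_j$. The name $(c,t)$ stands for bit $t$ of a node with index $c$. Each level $1\le j\le J$ has one more name, $\star_j$, which marks the ends of wires. By narrowness, level $j$ has $2^{O(j+1)}$ names.

Let $\theta>d$ be a fixed power of two, and let $Q_j=2^{K(j+1)}$ for a large constant integer $K$. For every axis $i$ and every name $\alpha$ of level $j$ we choose an offset
\[
\lambda_i(\alpha)\in[Q_j],\qquad\lambda_i(\alpha)\equiv\theta^j\pmod{\theta^{j+2}}.
\]

\begin{claim}\label{clm:sidon}
The offsets can be chosen so that, for each $0\le j\le J$, the sums $\sum_i\lambda_i(\alpha_i)$ are distinct modulo $Q_j$ as $(\alpha_1,\dots,\alpha_d)$ ranges over the tuples of names with levels in $\{j,j+1\}$.
\end{claim}
\begin{proof}
Take $K$ so large that $\theta^{j+3}$ divides $Q_j$ for all $j$, and choose the offsets independently and uniformly. Two distinct tuples differ on some axis $i$. The offset $\lambda_i(\alpha_i)$ occurs in only one of the two sums, and modulo $Q_j$ it is uniform over at least $Q_j/\theta^{j+3}$ values. So the sums agree with probability at most $\theta^{j+3}/Q_j$. There are $2^{O(j+1)}$ pairs of tuples, with a constant independent of $K$. For large $K$, a union bound over all pairs and all $j$ is less than $1$.
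\end{proof}

Since $R_{j-1}\ge2^{j(j-1)/2}r$, we can choose $r_0$ so that $Q_0$ divides $r/2$ and $Q_j$ divides $R_{j-1}/2$ for $1\le j\le J$. We now select certain coordinates, called \emph{lanes}, on each axis $i$. A level-$j$ interval $aR_j+[R_j]$ contains:
\begin{itemize}
\item a lane named $\alpha$ at $aR_j+R_j/2+\lambda_i(\alpha)$, for each $\alpha=(c,t)\in\cN_j$ such that $c_i$ is the index of the interval;
\item a lane named $\star_j$ at $aR_j+\lambda_i(\star_j)$, if $j\ge1$.
\end{itemize}
A lane named $\alpha$ of level $j$ is congruent to $\lambda_i(\alpha)$ modulo $Q_j$. Lanes of different levels are distinct because their lowest nonzero digits in base $\theta$ are in different places. Lanes of the same level with different names are distinct by Claim~\ref{clm:sidon}. We note two more facts, for $1\le j\le J$.
\begin{enumerate}
\item[(L1)] A level-$j$ interval contains exactly one lane with each name in $\cN_{j-1}$, and at most one with each name in $\cN_j$.
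\item[(L2)] The $\star_j$ lane of a level-$j$ interval precedes all its ordinary lanes of levels $j-1$ and $j$.
\end{enumerate}
Fact (L2) holds because $\lambda_i(\star_j)<R_{j-1}/2$.

An entry all of whose coordinates are lanes has a \emph{tuple} of $d$ names. We write $\alpha^i$ for $i$ repetitions of a name. If $v$ is a level-$j$ cube with index $c$ and $t\in T_j$, then $v$ contains exactly one entry with tuple $(c,t)^d$. We call it the \emph{port} of bit $t$ of $v$. Every entry with tuple $\alpha^d$, for an ordinary name $\alpha$, is a port.

\begin{claim}\label{clm:decode}
Let all coordinates of $x$ be lanes, and let $j$ be the least of their levels. The integer $x_1+\dots+x_d$ determines $j$ and whether all levels lie in $\{j,j+1\}$. If they do, it determines the tuple of $x$.
\end{claim}
\begin{proof}
Let $n_j\ge1$ and $n_{j+1}$ be the numbers of coordinates of levels $j$ and $j+1$. The sum is congruent to $n_j\theta^j+n_{j+1}\theta^{j+1}$ modulo $\theta^{j+2}$, and $n_j,n_{j+1}<\theta$. So it determines $j$, $n_j$ and $n_{j+1}$. If $n_j+n_{j+1}=d$, apply Claim~\ref{clm:sidon}.
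\end{proof}

For $\xi=(c',t')\in\cN_j$ and $\zeta=(c,t)\in\cN_{j-1}$, let $H(\xi,\zeta)$ be the coefficient of bit $t$ of child $c$ in the linear function defining bit $t'$ of a level-$j$ node. We define $2d+1$ \emph{marks}, which are Boolean functions on $\Z^d$. Each equals $1$ exactly at the entries with the tuples listed here. In the first three lines, $1\le j\le J$, $\xi\in\cN_j$ and $\zeta\in\cN_{j-1}$.
\[
\begin{array}{ll}
\cut_i\quad(1\le i\le d): & (\xi^{i-1},\star_j,\zeta^{d-i});\\
\join_1: & \zeta^d;\\
\join_i\quad(2\le i\le d): & (\xi^{i-1},\zeta^{d-i+1})\text{ with }H(\xi,\zeta)=1;\\
\zero: & (c,t)^d\text{ where $(c,t)$ is an ordinary name and $t$ is a check.}
\end{array}
\]
Let $\lane_i(x)$ indicate that $x_i$ is a lane of axis $i$. Every listed tuple involves at most two consecutive levels. By Claim~\ref{clm:decode}, each mark is therefore the product of $\prod_i\lane_i$ and a function of $x_1+\dots+x_d$.

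\subsection{The layers and the rules}

We need an error-correcting code for the leaves.

\begin{claim}\label{clm:gv}
There is an $r$-periodic $g:\Z\to\F_2$ such that for every nonzero $y\in\F_2^{r/4}$, the vector $\big(\sum_{a\in[r/4]}g(a+b)y_a\big)_{b\in[r]}$ has weight at least $r/20$.
\end{claim}
\begin{proof}
Choose $g$ at random. For fixed $y\ne0$, the coordinates $b<3r/4$ are independent and uniform, since each involves a new value of $g$. By Hoeffding's inequality their weight is less than $r/20$ with probability at most $e^{-r/4}$. There are fewer than $2^{r/4}$ choices of $y$.
\end{proof}

In subscripts of $x$ and of $\low$, the index $0$ means $d$. Using Lemma~\ref{lem:advice}, we provide advice layers for:
\begin{itemize}
\item $\start_i$ and $\act_i$, the indicators of $x_i\equiv0\pmod r$ and of $(x_i\bmod r)<r/4$;
\item $\lane_i$, and the indicator $\low_i$ that $x_i$ is a lane of level $0$;
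\item $g_i=g(x_i+x_{i-1})$, for $1\le i<d$;
\item the $2d+1$ functions of $x_1+\dots+x_d$ that define the marks.
\end{itemize}
In the rules below, these symbols and the marks refer to the contents of the advice layers, whatever they are. The values just listed are the \emph{intended} advice.

Suppose that $U$ and $c$ are Boolean functions of the layers at a single entry. We write $V=\Sum_i(U;c)$ for a pair of layers $V,\widehat V$ obeying, for $x'=x+e_i$, the rules
\[
\widehat V(x')=U(x')+(1+c(x'))\widehat V(x),\qquad
V(x)=c(x')\widehat V(x)+(1+c(x'))V(x').
\]
A \emph{segment} is a run of entries in direction $i$ that starts where $c=1$ and ends just before the next entry where $c=1$. On a segment, the rules say exactly that $\widehat V$ holds the partial sums of $U$ and that $V$ is constant and equal to the total sum. On a line where $U$ and $c$ vanish, the rules are satisfied by $V=\widehat V=0$.

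There are three groups of further layers.

\medskip\noindent\textbf{Data layers.} The layer $X_0$ obeys $X_0(x+e_d)=X_0(x)$ unless $\start_d(x+e_d)=1$. For $1\le i<d$,
\[
X_i=\Sum_i(\act_i\cdot g_i\cdot X_{i-1};\ \start_i).
\]
The layers $Y_0,\dots,Y_{d-1}$ obey the same rules.

\medskip\noindent\textbf{Product layers.} Let $W_0$ denote $X_0Y_0$. For $1\le i<d$,
\[
W_i=\Sum_i(\act_i\cdot\low_{i-1}\cdot W_{i-1};\ \start_i).
\]

\noindent\textbf{Wire layers.} Let $V_0$ denote $W_{d-1}$ where $\low_1=1$, and $V_d$ elsewhere. For $1\le i\le d$,
\[
V_i=\Sum_i(\join_i\cdot V_{i-1};\ \cut_i).
\]
The last rule is the \emph{zero rule}, $\zero\cdot V_0=0$.

\subsection{What the rules compute}

Consider an array on $\Lambda$ that has the intended advice on $[-1,2R]^d$ and obeys all rules, except possibly the zero rule. All segments used below lie in $[-1,2R]^d$, together with the entries just before and after them.

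In a leaf $u$, the layer $X_0$ does not depend on $x_d$. Its values at the positions where $\act_1=\dots=\act_{d-1}=1$ form a string $X^u$ indexed by $[r/4]^{d-1}$. Define $Y^u$ in the same way, and put $\beta_u=\langle X^u,Y^u\rangle$. Expanding the sums one axis at a time gives, for $x$ in $u$,
\begin{align}
X_{d-1}(x)&=\sum_{a\in[r/4]^{d-1}}X^u(a)\prod_{i=1}^{d-1}g(a_i+x_{i-1}),\label{eq:tensor}\\
W_{d-1}(x)&=\beta_u\prod_{i\ne d-1}\low_i(x).\label{eq:ip}
\end{align}
As a function of $(x_d,x_1,\dots,x_{d-2})$, the right side of \eqref{eq:tensor} is the encoding of $X^u$ by the $(d-1)$-fold tensor power of the code of Claim~\ref{clm:gv}. Minimum distances multiply under tensor products, and $x_{d-1}$ is free. Hence:
\begin{equation}\label{eq:robust}
\text{different strings $X^u$ give layers $X_{d-1}$ that differ in at least $20^{-(d-1)}r^d$ entries of $u$.}
\end{equation}
The same holds for $Y^u$.

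Next consider a line in direction $i$ that contains a $\cut_i$ or $\join_i$ mark. Its other coordinates are lanes with names $(\xi^{i-1},\,\cdot\,,\zeta^{d-i})$, where $\xi\in\cN_j$ and $\zeta\in\cN_{j-1}$. These names determine $j$, since $d\ge2$. So the $\cut_i$ marks on the line are exactly at the $\star_j$ lanes, and there is one segment starting in each level-$j$ cube $v$ that the line meets. We call it a \emph{wire} of $v$. By (L2), among the entries of the line whose $i$-th coordinate is an ordinary lane of level $j-1$ or $j$, the wire contains precisely those inside $v$. By (L1), $v$ has at most $d\,|\cN_j||\cN_{j-1}|=2^{O(j)}$ wires, each of length $R_j$.

\begin{claim}\label{clm:ports}
At the port of any bit of any node, $V_0$ equals the value of that bit in the tree code when the leaves are assigned $\beta$.
\end{claim}
\begin{proof}
At level $0$ this is \eqref{eq:ip}. Let $v$ be a node of level $j\ge1$ and index $c'$, let $t'\in T_j$, and put $\xi=(c',t')$. The cube $v$ has a lane named $\xi$ on every axis. For $\zeta=(c,t)\in\cN_{j-1}$, let $z_\zeta$ be bit $t$ of child $c$ of $v$. We follow the wires of $v$.

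The wire $(\cdot\,,\zeta^{d-1})$ contains one $\join_1$ mark, at the port of $z_\zeta$. By induction, $V_1=z_\zeta$ on this wire.

For $2\le i<d$, the only entry of the wire $(\xi^{i-1},\,\cdot\,,\zeta^{d-i})$ that can have a $\join_i$ mark is the one with tuple $(\xi^{i-1},\zeta^{d-i+1})$. It is marked if and only if $H(\xi,\zeta)=1$, and it lies on the wire $(\xi^{i-2},\,\cdot\,,\zeta^{d-i+1})$ in direction $i-1$. By induction on $i$, we get $V_i=H(\xi,\zeta)z_\zeta$ on the wire in direction $i$.

Finally, the $\join_d$ marks of the wire $(\xi^{d-1},\,\cdot\,)$ are at the entries $(\xi^{d-1},\zeta)$ with $H(\xi,\zeta)=1$, one for each such $\zeta$. At that entry $V_{d-1}=z_\zeta$. Hence $V_d=\sum_\zeta H(\xi,\zeta)z_\zeta$ on this wire, which is bit $t'$ of $v$. The wire contains the port of this bit. There $\low_1=0$, so $V_0=V_d$.
\end{proof}

In particular, the zero rule holds in the root cube if and only if $\beta\in\cC$.

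\subsection{The arrays}

Given $(X,Y)$, define an array $A^*$ on $\Z^d$ as follows. Its advice is the intended one, with the auxiliary layers supplied by Lemma~\ref{lem:advice}; these do not depend on $(X,Y)$. The layers $X_0,Y_0$ hold the strings $X^u,Y^u$ in the leaves of the root cube, and are zero elsewhere. The other data layers and the product layers are determined by their rules. Fill in the wire layers on the wires according to their rules, in increasing order of level and then of direction, and set them to zero off the wires.

The array $A^*$ obeys all rules except possibly the zero rule. All wires of cubes outside the root cube carry zeros. So by Claim~\ref{clm:ports}, $A^*$ is valid if $\beta\in\cC$.

Let $A^\circ$ be obtained from $A^*$ by setting the product and wire layers to zero, together with their partial sums. Every bit of $A^\circ$ is a constant, a function of one $X^u$, or a function of one $Y^u$.

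\begin{claim}\label{clm:close}
If $|X^u\cap Y^u|\le1$ for all $u$, then $A^\circ$ and $A^*$ differ in $O(R^d/r^{d-1})$ entries. If all pairs are disjoint, then $A^\circ=A^*$ and this array is valid.
\end{claim}
\begin{proof}
A level-$0$ interval contains $O(1)$ lanes of level $0$. Within a leaf, $W_0$ is supported on at most one line in direction $d$, so the summand of $W_1$ is nonzero at $O(1)$ entries. If this holds for the summand of $W_i$, then $W_i$ and $\widehat W_i$ are supported on $O(1)$ segments in direction $i$. The factor $\low_i$ then leaves $O(1)$ nonzero entries in the summand of $W_{i+1}$. So the product layers contribute $O(r)$ entries per leaf, and $O(R^d/r^{d-1})$ in total. The wire layers contribute at most
\[
\sum_{j=1}^J\Big(\frac R{R_j}\Big)^d2^{O(j)}R_j\le\frac{R^d}{r^{d-1}}\sum_{j\ge1}2^{O(j)-j(j+1)/2}=O\Big(\frac{R^d}{r^{d-1}}\Big).
\]
If all pairs are disjoint, then all these layers vanish and $\beta=0\in\cC$.
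\end{proof}

\begin{claim}\label{clm:far}
If $\beta$ differs from every word of $\cC$ in at least $\alpha N$ coordinates, then every valid array $A'$ on $\Lambda$ differs from $A^\circ$ in $\Omega(\alpha R^d)$ entries.
\end{claim}
\begin{proof}
We may assume that they differ in at most $\gamma h^d$ entries, since $\alpha\le1$. We may also assume that $r_0$, and hence $h$, is large enough for Lemma~\ref{lem:advice}. Every form has absolute value at most $2dR=h/2$ on $[-1,2R]^d$, so $A'$ has the intended advice there. By Claim~\ref{clm:ports} and the zero rule, the word $\beta'$ of inner products stored in $A'$ belongs to $\cC$. So $\beta'_u\ne\beta_u$ for at least $\alpha N$ leaves $u$. In each of them, $A'$ stores a different $X^u$ or a different $Y^u$. Now apply \eqref{eq:robust} and $Nr^d=R^d$.
\end{proof}

\subsection{Passing to the binary alphabet}

Let $\kappa=2p+4$. Encode a symbol of $\F_2^p$ by a binary block on $[\kappa]^d$. The block has ones at $0$ and $e_1$, the bits of the symbol at $3e_1,5e_1,\dots,(2p+1)e_1$, and zeros elsewhere. Call two ones that are adjacent in direction $1$ a \emph{marker}. In the encoding of an array, markers start exactly at the corners of the blocks.

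Let $\cF$ be the family of all binary $(3\kappa,d)$-arrays that do not occur in the encoding of any valid array on $\Z^d$. It is finite and depends only on $d$. Put $K_0=9d\kappa$, so that $\kappa(2h+1)\le n$. Let $A(X,Y)$ be the restriction of the encoding of $A^\circ$ to a fixed cube of side $n$ that contains the encoding of $\Lambda$. Item 1 of Lemma~\ref{lem:embed} is clear. Item 2 follows from Claim~\ref{clm:close}, because the encoding of a valid array on $\Z^d$ is $\cF$-free.

For item 3, let $A'$ be an $\cF$-free $(n,d)$-array. Every window of $A'$ is part of an encoding, so its markers determine a coset of $\kappa\Z^d$. Two windows at offset one share a complete marker, so all windows determine the same coset. If this is not the coset of $A(X,Y)$, then $A'$ differs from $A(X,Y)$ in the marker of each of the $|\Lambda|\ge R^d$ blocks of $\Lambda$.

Otherwise the blocks are aligned. Every $2\times\dots\times2$ group of blocks of $\Lambda$ lies in a window, so it encodes a pattern that obeys the rules. Thus $A'$ encodes a valid array on $\Lambda$, and by Claim~\ref{clm:far} it differs from $A(X,Y)$ in $\Omega(\alpha R^d)$ blocks. Since $n<2K_0R$, item 3 follows in both cases. This completes the proof of Lemma~\ref{lem:embed}. \qed

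\section{A Lower Bound for Tolerant Testing: Proofs}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Consider the following finite zero-sum game. One player chooses a deterministic algorithm $\Pi$ that makes at most $c_\eta\ell$ probes and outputs a bit. The other chooses a disjoint pair $\omega_0$ and a pair $\omega_1$ with one common element. The payoff to the first player is $\Pi(\omega_1)-\Pi(\omega_0)$.

Suppose that the value exceeds $\eta$. Then some randomized algorithm accepts every $\omega_1$ with probability at least $\eta$ higher than every $\omega_0$. Repeating it $O(\eta^{-2})$ times and applying a threshold solves unique disjointness with $O(c_\eta\eta^{-2}\ell)$ bits. This is impossible if $c_\eta$ is small enough. By the minimax theorem, the second player has a mixed strategy that keeps the payoff at most $\eta$. Let $\nu_0,\nu_1$ be its marginals. Complementing the output of $\Pi$ gives the bound in absolute value.
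\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
We first show that, with probability at least $1-\eta$, the first $q_0$ probes to a pair can be answered without knowing its bit. This is the coupling principle of \cite{MPR,LM}, and we include its proof.

A \emph{transcript} $\tau$ is a sequence of probes and answers. Write $\tau xa$ for $\tau$ extended by the probe $x$ and the answer $a$, and let $p_b(\tau)$ be the probability that a pair drawn from $\nu_b$ is consistent with $\tau$. Define
\[
f(\tau)=\min\{p_0(\tau),p_1(\tau)\}\quad\text{if }|\tau|=q_0,\qquad
f(\tau)=\min_x\sum_af(\tau xa)\quad\text{if }|\tau|<q_0.
\]
Backward induction gives $f\le\min\{p_0,p_1\}$. For the algorithm that always asks a minimizing probe, the two distributions of transcripts have total variation distance $1-f(\emptyset)$. Hence $f(\emptyset)\ge1-\eta$. Now define
\[
\tilde f(\emptyset)=f(\emptyset),\qquad\tilde f(\tau xa)=\tilde f(\tau)\,\frac{f(\tau xa)}{\sum_{a'}f(\tau xa')},
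\]
with $0/0=0$. By induction, $\tilde f\le f$, and $\sum_a\tilde f(\tau xa)=\tilde f(\tau)$ for every probe $x$. The functions $p_b-\tilde f$ are nonnegative and satisfy the same identity. Any nonnegative function $F$ satisfying it defines a way of answering probes: after $\tau$, answer $x$ by $a$ with probability $F(\tau xa)/F(\tau)$.

We can therefore simulate a pair drawn from $\nu_b$ as follows. With probability $f(\emptyset)$, answer the first $q_0$ probes using $\tilde f$. Otherwise call the pair \emph{exposed}, and answer them using $p_b-\tilde f$. In both cases, answer all later probes using $p_b$. Every transcript $\tau$ then has probability $p_b(\tau)$, so the simulation is exact.

Simulate all $N$ pairs independently in this way, with $b=\beta_u$ for pair $u$. Given $\beta$, the probability of a combined transcript is the product of the probabilities for the individual pairs, both in $\mathcal D_b$ and in the simulation. So this simulation is exact as well. It needs to read $\beta_u$ only if pair $u$ is exposed or receives more than $q_0$ probes. At most $\delta N/2$ pairs receive that many probes.

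The set of exposed pairs is independent of $\beta$. By Markov's inequality, it has more than $\delta N/2$ elements with probability at most $2\eta/\delta$. Condition on any exposed set of at most $\delta N/2$ elements. The simulation then reads at most $\delta N$ bits of $\beta$, adaptively. Each sequence of answers to these reads has the same probability under $\mu_0$ and $\mu_1$, so the output has the same distribution. The advantage is thus at most $2\eta/\delta$.
\end{proof}

\end{document}
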